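\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Pf}{\noindent{\em Proof. }}
\newcommand{\Rk}{\medskip\noindent{\em Remark }}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\p}{\partial}

\title{Smoothing via Averages of Flat Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the Petersen--Wei--Ye smoothing theorem for
metrics with bounded weak harmonic H\"older norm. A nearby metric of bounded
curvature is obtained by averaging the Euclidean metrics of the given charts.
A second average, over scales, keeps the H\"older norm within twice its
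original bound on all scales at once.
\end{abstract}

\section{Introduction}

Many finiteness and collapsing theorems require two-sided bounds on sectional
curvature. Natural hypotheses often give much less, namely charts of a
definite size in which the metric is H\"older continuous. A smoothing theorem
closes this gap. Petersen, Wei and Ye \cite{pwy} proved one in which the
charts may be many-to-one, so that collapsed manifolds are included. We
reprove it, starting from the observation that a suitable mean of the
Euclidean metrics of the charts already has bounded curvature.

The theorem concerns the following class. The norms are recalled in \S 2.

\medskip\noindent{\bf Definition.} Let $n\ge2$, $0<\alpha<1$, and let
$Q:(0,\infty)\to[0,\infty)$ be nondecreasing with $\lim_{r\to0}Q(r)=0$.
A complete Riemannian $n$-manifold $(M,g)$ belongs to ${\cal M}(n,\alpha,Q)$ if
$\|(M,g)\|^{W,h}_{C^{0,\alpha},r}\le Q(r)$ for all $0<r\le1$.

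\begin{theo}[{\cite[Theorem 1.1]{pwy}}]\label{main}
Let $(M,g)\in{\cal M}(n,\alpha,Q)$ and $\epsilon>0$. There is a smooth metric
$g_\epsilon$ on $M$ such that, for all $k\ge1$ and all $0<r\le1$,
\begin{align}
e^{-\epsilon}g\le g_\epsilon&\le e^\epsilon g,\label{t1}\\
\|(M,g_\epsilon)\|^W_{C^{0,\alpha},r}&\le 2Q(r),\label{t2}\\
\|(M,g_\epsilon)\|^W_{C^{k,\alpha},r}&\le\widetilde Q(n,k,\epsilon,\alpha,Q).
\label{t3}
\end{align}
\end{theo}

\Rk 1. One metric serves for all scales, and $\widetilde Q$ depends on the
function $Q$. If a single scale $r$ is prescribed instead, only the number
$Q(r)$ enters; see the end of \S 5.

\medskip
Metrics of bounded sectional curvature were smoothed by Cheeger--Gromov
\cite{cg} and Abresch \cite{a} using embeddings, and by
Bemelmans--Min-Oo--Ruh \cite{bmr} and Shi \cite{s} using the Ricci flow. The
problem in Theorem \ref{main} is to reach bounded curvature in the first
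place. In \cite{pwy} one solves a Dirichlet problem on every small ball of a
chart, averages the solutions, and uses the averages to embed the chart in
$L^2$. One then estimates the second fundamental form and proves an
equivariance property, so that the induced metrics descend to $M$. Recent work
such as \cite{gw,hz,sx} relies on this theorem or this method.

Our replacement for that construction is Proposition \ref{flat}. It uses one
interior Schauder estimate and a count of sheets. Like \cite{pwy}, we then
quote the smoothing of bounded curvature metrics, and (\ref{t1}) and
(\ref{t3}) are proved by the end of \S 3. The remaining two sections are
needed only for (\ref{t2}). We have not found a verification of that estimate
in \cite{pwy}. (All references are to the 1995 arXiv version.)

The closest earlier construction is that of Luckhardt and Korda\ss\
\cite{lk}. They patch mollified metrics in embedded harmonic charts under
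$W^{2,p}$ bounds. As we do, they use Schauder estimates for transition maps and
the linearity of curvature in the second derivatives of the metric. Local
smoothings are also patched by cutoff functions in \cite{sx}. Both papers bound
the number of overlapping charts. Here the patched metrics are flat, and the
number of overlapping sheets is unbounded. Lifting one chart through another
and integrating over centers are ideas we take from \cite{a,pwy}. Our sheet
count is in the spirit of the counting of lifts in \cite{cgt}, and the average
over scales is modelled on de la Vall\'ee Poussin means of Fourier series.

\section{Weak Norms, Charts and Ricci Flow}

Let $B_r\subset\R^n$ be the closed ball of radius $r$ about $0$, and $\delta$
the Euclidean metric. Matrices are measured in the operator norm. We write
$[h]_\alpha$ for the H\"older seminorm and put
$\|h\|=\max\{\sup|h|,[h]_\alpha\}$.

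The norm $\|(M,g)\|^W_{C^{k,\alpha},r}$ is the infimum of the numbers $q>0$
such that for every $p\in M$ there are a local diffeomorphism
$\varphi:B_r\to M$ and a point $\tilde p\in\varphi^{-1}(p)$ with

\smallskip\noindent
1) $e^{-q}\delta\le\varphi^*g\le e^q\delta$;\\
2) the $\varphi^*g$-distance from $\tilde p$ to $\p B_r$ is at least
$\frac r{10}e^{-q}$;\\
3) $r^{|j|+\alpha}[\p^j\varphi^*g]_\alpha\le q$ for $0\le|j|\le k$.

\smallskip\noindent
Condition 2) is the covering condition of \cite{pwy}, in the form in which it
is used there (proof of Proposition 2.2). Together with 1) it gives
\begin{equation}\label{depth}
r-|\tilde p|\ge\tfrac r{10}e^{-3q/2}.
\end{equation}
For the harmonic norm, the coordinate functions must also be harmonic for
$\varphi^*g$. In such coordinates $\Delta=g^{ij}\p_i\p_j$.

A {\em $(t,\sigma)$-chart at $p$} is a local diffeomorphism $\psi:B_t\to M$
with
\[
\psi(0)=p,\qquad|\psi^*g-\delta|\le\sigma,\qquad
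t^\alpha[\psi^*g]_\alpha\le\sigma .
\]
Suppose that $\varphi$ is harmonic and satisfies 1) and 3). For $x\in B_r$ put
$A=(\varphi^*g)(x)^{-1/2}$. If $0<t\le e^{-q/2}(r-|x|)$, then
\begin{equation}\label{res}
y\mapsto\varphi(x+Ay)\quad\mbox{is a harmonic }
\big(t,\,e^{3q/2}q\,(t/r)^\alpha\big)\mbox{-chart at }\varphi(x).
\end{equation}
Taking $x=\tilde p$, we find $c_0,C>0$, depending only on $Q(1)$, such that for
$(M,g)\in{\cal M}(n,\alpha,Q)$, $Q(r)>0$ and $t\le c_0r$,
\begin{equation}\label{charts}
\mbox{every point has a harmonic }\big(t,\,CQ(r)(t/r)^\alpha\big)\mbox{-chart.}
\end{equation}

Let $\psi$ and $\psi'$ be local diffeomorphisms into $M$, where $\psi$ has
convex domain, $\psi'$ has domain $B_t$, and $\psi(x)=\psi'(0)$. Suppose that
the $\psi$-images of the segments issuing from $x$ are shorter than the
$\psi'^*g$-distance from $0$ to $\p B_t$. Lifting these paths gives a unique
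smooth map $u$ with $\psi'\circ u=\psi$ and $u(x)=0$, the {\em transition map}.
Its Hessian $D^2u$ measures the difference of the flat coordinate connections
$\nabla^\psi$ and $\nabla^{\psi'}$. If a metric $b$ is comparable to $\delta$
in both charts, the transformation law for Christoffel symbols gives
\begin{equation}\label{chr}
|D^2u|\le C\big(|\p\,\psi^*b|+|\p\,\psi'^*b|\circ u\big).
\end{equation}

Below, $\sigma_0>0$ is a small constant depending on $n$ and $\alpha$. In Lemma
\ref{trans}, Proposition \ref{flat} and Lemma \ref{harm}, the constants $C,c>0$
also depend only on $n$ and $\alpha$.

\begin{lem}\label{trans}
Let $\psi,\psi'$ be $(t,\sigma)$-charts at $p$, with $\sigma\le\sigma_0$. Their
transition map $u$ is defined and $2$-Lipschitz on $B_{t/2}$, and is injective
on $B_{t/4}$. If both charts are harmonic, then $|D^2u(0)|\le C\sigma/t$.
\end{lem}

\Pf Scale so that $t=1$. Both $u$ and the reverse transition map $u'$ are
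defined and $(1+2\sigma)$-Lipschitz on $B_{1/2}$. By uniqueness of lifts,
$u'\circ u$ is the identity on $B_{1/4}$. Hence $u$ is injective there and
changes distances by $O(\sigma)$. Polarization gives
\[
\langle u(x),u(y)\rangle=\langle x,y\rangle+O(\sigma),\qquad x,y\in B_{1/4}.
\]
Let $E$ be the matrix with rows $4u(e_i/4)$. Then $EE^T=I+O(\sigma)$ and
$Eu(x)=x+O(\sigma)$. (This is an easy case of John's theorem \cite{j}.) In the
harmonic case the components of $Eu(x)-x$ solve $g^{ij}\p_i\p_jw=0$, and the
interior Schauder estimate \cite[Theorem 6.2]{gt} finishes the proof. \qed

In coordinates, the $(0,4)$ curvature tensor of a metric $b$ has the form
\begin{equation}\label{lin}
\Rm(b)={\cal L}b+b^{-1}*\p b*\p b,
\end{equation}
where ${\cal L}b$ is a linear combination of second derivatives of $b$ with
constant coefficients. We shall also use the following theorem.

\begin{theo}[Shi \cite{s}]\label{shi}
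If $b$ is complete and $|\Rm(b)|\le\Lambda$, there is a Ricci flow $b(\tau)$,
$0\le\tau\le c(n)/\Lambda$, with $b(0)=b$ and
$|\nabla^m\Rm(b(\tau))|\le C(n,m)\Lambda\tau^{-m/2}$ for all $m\ge0$.
\end{theo}

Here are its standard consequences, valid when $\Lambda s^2\le c(n)$.
Integration in $\tau$ gives
\begin{equation}\label{close}
|b(s^2)-b|+s\,|\nabla^{b(s^2)}-\nabla^b|\le C\Lambda s^2 .
\end{equation}
By the Jacobi equation and its derivatives, normal coordinates $\Phi$ for
$b(s^2)$ at any point form a local diffeomorphism on $B_{4s}$ with
\begin{equation}\label{normal}
|\p^m(\Phi^*b(s^2)-\delta)|\le C(n,m)\Lambda s^{2-m},\qquad m\ge0.
\end{equation}
Combining the two, on $B_{4s}$ we have
\begin{equation}\label{c1}
|\Phi^*b-\delta|+s\,|\p\,\Phi^*b|\le C\Lambda s^2 .
\end{equation}

\section{Averaging I}

\begin{prop}\label{flat}
Suppose that $(M,g)$ is complete and that every point has a harmonic
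$(t,\sigma)$-chart, where $\sigma\le\sigma_0$. Then there is a smooth metric $b$
with
\[
|b-g|\le2\sigma,\qquad|\Rm(b)|\le C\sigma/t^2 .
\]
Moreover, $|\p\,\psi^*b|\le C\sigma/t$ on $B_{t/2}$ for every harmonic
$(t,\sigma)$-chart $\psi$.
\end{prop}

\Pf Scale so that $t=21$. Choose harmonic $(21,\sigma)$-charts $\psi_i$ and
Borel sets $V_i\subset B_1$ such that $\psi_i$ is injective on $V_i$ and the
sets $\psi_i(V_i)$ form a locally finite partition of $M$. For $z=\psi_i(y)$
with $y\in V_i$, put $\psi_z=\psi_i(y+\cdot)$. This is a $(20,\sigma)$-chart at
$z$.

We first count sheets. Let $n_s(z,p)$ be the number of points of $B_s$ which
$\psi_z$ maps to $p$. We claim that
\[
n_s(z,p)\le n_{2s}(p,z)\qquad\mbox{for }s\le2 .
\]
If $\xi$ is counted on the left, then $\psi_z(\xi+\cdot)$ and $\psi_p$ are
$(18,\sigma)$-charts at $p$. Lemma \ref{trans} gives an injective $2$-Lipschitz
map $u_\xi$ on $B_2$ with $\psi_p\circ u_\xi=\psi_z$ and $u_\xi(\xi)=0$. The
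point $u_\xi(0)$ is counted on the right. If $u_\xi(0)=u_{\xi'}(0)$, then
$u_\xi=u_{\xi'}$ by uniqueness of lifts, so $u_\xi(\xi')=0=u_\xi(\xi)$ and
$\xi'=\xi$. This proves the claim. Since
$\int_Mn_s(p,z)\,dz=\vol(B_s,\psi_p^*g)$, it follows that
\begin{equation}\label{count}
c\le\int_Mn_1(z,p)\,dz\le\int_Mn_2(z,p)\,dz\le C .
\end{equation}

Fix a smooth function $\chi\ge0$, supported in $B_2$ and equal to $1$ on
$B_1$. Define
\[
\chi_i(x)=\int_{V_i}\chi(x-y)\,d\vol_{\psi_i^*g}(y),\qquad
b=\frac{\sum_i(\psi_i)_*(\chi_i\delta)}{\sum_i(\psi_i)_*\chi_i},
\]
where $(\psi_i)_*$ sums over all preimages. The $i$-th terms are smooth and are
supported within distance $3$ of $\psi_i(V_i)$. By completeness, the sums are
locally finite. By (\ref{count}), at every point $p$,
\begin{equation}\label{weights}
\sum_i\sum_{\psi_i(x)=p}\chi_i(x)\ge c,\qquad
\sum_i\sum_{\psi_i(x)=p}|\p^m\chi_i(x)|\le C\quad(m=0,1,2).
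\end{equation}
In particular, $b$ is a smooth metric on $M$.

Now work in any harmonic $(10,\sigma)$-chart at $p$. Let $a$ run over the
finitely many pairs $(i,x)$ with $\psi_i(x)=p$ and $x\in\mathrm{supp}\,\chi_i$.
Let $u_a$ be the transition map to $\psi_i(x+\cdot)$, and put
$f_a=\chi_i(x+u_a)$. Near the origin,
\[
b=\sum_a\lambda_ae_a,\qquad e_a=u_a^*\delta,\qquad
\lambda_a=f_a\Big/\sum_{a'}f_{a'} .
\]
Each $e_a$ is within $2\sigma$ of $g$, hence so is $b$. At the origin, Lemma
\ref{trans} and (\ref{weights}) give
\[
|e_a-\delta|+|\p e_a|\le C\sigma,\qquad
\sum_a\big(|\p\lambda_a|+|\p^2\lambda_a|\big)\le C .
\]
As $b-\delta=\sum\lambda_a(e_a-\delta)$, we get $|\p b|\le C\sigma$ and
\[
\Big|{\cal L}b-\sum_a\lambda_a{\cal L}e_a\Big|\le C\sigma .
\]
But $e_a$ is flat, so $|{\cal L}e_a|\le C\sigma^2$ by (\ref{lin}). A second use
of (\ref{lin}) gives $|\Rm(b)|\le C\sigma$. The last assertion follows because
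each point of $B_{21/2}$ is the center of a translated $(10,\sigma)$-chart.
\qed

\noindent{\em Proof of} (\ref{t1}) {\em and} (\ref{t3}). We may assume
$Q(1)>0$. Apply Proposition \ref{flat} to the charts (\ref{charts}), with $r=1$
and $t$ small, and run the Ricci flow for a short time. By Theorem \ref{shi}
and (\ref{close}), the resulting metric satisfies (\ref{t1}) and
\begin{equation}\label{all}
|\nabla^m\Rm|\le C(n,m,\epsilon,\alpha,Q)\qquad\mbox{for all }m\ge0.
\end{equation}
Any complete metric satisfying (\ref{all}) satisfies (\ref{t3}). Indeed, in
normal coordinates on a ball of controlled radius $s\le1$, it lies between
$\delta/2$ and $2\delta$, and all its derivatives are bounded. So
$x\mapsto\exp_p(sx)$ satisfies 1)--3) on $B_r$ for every $r\le1$, with a
controlled value of $q$. \qed

\section{Averaging II}

Smoothing at one scale may multiply the norm near that scale by a constant. To
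obtain (\ref{t2}) we take the mean of $N$ smoothings at separated scales, which
divides the loss by $N$. This section contains the estimates. From now on,
constants may depend on $n,\alpha,\epsilon$ and $Q$.

Put $K=\liminf_{r\to0}Q(r)/r^2$, and assume for the present that $K>0$. Define
\[
\omega(t)=\inf_{0<r\le1}Q(r)\max\{(t/r)^\alpha,(t/r)^2\},\qquad0<t\le1 .
\]
Then $0<\omega\le Q$, the function $\omega(t)/t^\alpha$ is nondecreasing, and
$\omega(t)/t^2$ is nonincreasing with limit $K$ as $t\to0$. We show that there
are charts as good as $\omega$. The first lemma is standard; compare \cite{t}.

\begin{lem}\label{harm}
If $p$ has a $(4t,\sigma)$-chart with $\sigma\le\sigma_0$, then it has a
harmonic $(t,C\sigma)$-chart.
\end{lem}

\Pf Let $t=1$, let $\psi$ be the chart, and put $a=\sqrt{\det g}\,g^{-1}$. Solve
\[
\p_i(a^{ij}\p_jw^k)=-\p_i(a^{ik}-\delta^{ik})\ \mbox{ in }B_4,\qquad
w=0\ \mbox{ on }\p B_4 .
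\]
By \cite[Theorems 8.16, 8.33, 8.34]{gt}, $\|w\|_{C^{1,\alpha}}\le C\sigma$. So
$v(x)=x+w(x)-w(0)$ is a harmonic diffeomorphism onto a set containing $B_1$,
and $\psi\circ v^{-1}$ is the required chart. \qed

\begin{lem}\label{best}
For $t\le c$, every point has a harmonic $(t,C\omega(t))$-chart.
\end{lem}

\Pf Choose $r$ realizing the infimum $\omega(t)$ within a factor $2$. If
$t\le c_0r$, use (\ref{charts}). Otherwise $r\le Ct$, and both $Q(r)$ and
$Q(r)t^2/r^2$ are at most $C\omega(t)$, hence small. Proposition \ref{flat},
applied to the charts (\ref{charts}) of radius $\rho=c_0r$, gives a metric $b$
with
\[
|\Rm(b)|\le\Lambda:=CQ(r)/r^2,\qquad|b-g|\le C\Lambda r^2 .
\]
Take $\Phi$ as in (\ref{c1}), with $s=t$. In this chart
$|g-\delta|\le C\Lambda t^2$. We claim that for $x,y\in B_{4t}$,
\[
|g(x)-g(y)|\le C\Lambda\big(t|x-y|+r^{2-\alpha}|x-y|^\alpha\big).
\]
For $|x-y|\ge\rho/8$ this follows by comparing $g$ with $b$. For
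$|x-y|\le\rho/8$, let $u$ be the transition map from $\Phi$ to a chart $\psi$
of radius $\rho$ at $\Phi(x)$, as in (\ref{charts}). Then
$[\psi^*g]_\alpha\le C\Lambda r^{2-\alpha}$, and (\ref{chr}) applied to $b$
gives $|D^2u|\le C\Lambda t$. The claim follows from
$\Phi^*g=u^*(\psi^*g)$. Thus $\Phi$ is a $(4t,C\Lambda t^2)$-chart for $g$, and
Lemma \ref{harm} applies. \qed

Let $g_t$ be the metric which Proposition \ref{flat} gives for these charts, so
that
\[
|g_t-g|\le C\omega(t),\qquad|\Rm(g_t)|\le C\omega(t)/t^2 .
\]
Assume $\epsilon\le1$, and set
\[
\mu=e^{-\epsilon/4},\qquad\kappa=\tfrac1{40}(1-\mu)e^{-3Q(1)/2},\qquad
\Omega=B_{1-\kappa}.
\]
A small number $\eta\le\min\{\epsilon/4,1/100\}$ will be fixed in Lemma
\ref{crit}.

Given $r\le1$, we write $q=Q(r)$. An {\em $r$-chart} is a harmonic $\varphi$
satisfying 1)--3) with $k=0$ and constant $(1+\eta)q$. In an $r$-chart we always
take $r$ as the unit of length. Thus a metric $b$ on $M$ is represented by the
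matrix $r^{-2}\varphi(r\,\cdot)^*b$ on $B_1$. By (\ref{depth}),
$\tilde p\in\Omega$.

\begin{lem}\label{grad}
In every $r$-chart, for $t\le c$, we have on $\Omega$
\begin{equation}\label{g0}
|\p g_t|\le Cq+Cr\left|\int_t^r\omega(s)s^{-2}\,ds\right| .
\end{equation}
In particular,
\begin{align}
|g_t-g|\le Cq\,(t/r)^\alpha,\quad|\p g_t|&\le Cq\,(t/r)^{\alpha-1}
&&\mbox{if }t\le r,\label{fine}\\
|\p g_t|^2&\le CQ(t)\,q&&\mbox{if }t>r.\label{coarse}
\end{align}
\end{lem}

\Pf Let $p$ be the image of a point of $\Omega$, and let $\nabla^s$ be the flat
connection at $p$ of a chart of radius $s$ from Lemma \ref{best}. Put $s_0=cr$.
By (\ref{res}), Lemma \ref{trans} and Proposition \ref{flat}, in the original
unit of length,
\[
|\nabla^\varphi-\nabla^{s_0}|\le\frac{Cq}r,\qquad
|\nabla^s-\nabla^{s'}|\le\frac{C\omega(s)}s,\qquad
|\nabla^t-\nabla^{g_t}|\le\frac{C\omega(t)}t ,
\]
where $s/2\le s'\le s$. Add these along a dyadic chain from $s_0$ to $t$. Since
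$\omega(s)/s$ varies by at most a factor $2$ on a dyadic interval, we obtain
(\ref{g0}). For (\ref{fine}), use $\omega(s)\le q(s/r)^\alpha$ when $s\le r$.
For (\ref{coarse}), use $q\le Q(t)$ and
\[
\omega(s)^2\le Q(t)(s/t)^\alpha\cdot q\,(s/r)^2\qquad(r\le s\le t).
\]
\qed

The next lemma is our criterion for (\ref{t2}). The factor $\mu^{-2}$ leaves
room to change coordinates inside $\Omega$.

\begin{lem}\label{crit}
If $\eta$ is small enough, the following holds. Let $0<r\le1$, and let $\bar g$
be a metric with $|\bar g-g|\le\eta$. Suppose that in every $r$-chart
$\bar g=U^*\delta+h$ on $\Omega$, where $U$ is a smooth map into some Euclidean
space and
\begin{equation}\label{dec}
|U^*\delta-\delta|\le\eta,\quad|D^2U|^2\le\eta q,\quad[h]_\alpha\le1.5q,
\quad\mbox{and }\ |h|\le1.5q\ \mbox{ if }q\le0.1 .
\end{equation}
Then $\|(M,\mu^{-2}\bar g)\|^W_{C^{0,\alpha},r}\le2q$.
\end{lem}

\Pf Here $o(1)$ refers to $\eta\to0$, uniformly in $q\le Q(1)$. After a rigid
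motion of the target, $U=(v,w)$, where $v$ maps into $\R^n$, $v(0)=0$, $Dv(0)$ is
symmetric and positive, and $Dw(0)=0$. Then $v-\mathrm{id}=o(1)$ in $C^2$, and
$\|w^*\delta\|\le C\eta q$. In the coordinates $v$, the metric $\bar g$ becomes
\[
H=\delta+(v^{-1})^*(h+w^*\delta).
\]
We have $|h|\le Cq$ for all $q$, so $[H]_\alpha\le1.6q$. We also have
\[
(1-o(1))e^{-q}\delta\le H\le(1+o(1))e^q\delta ,
\]
and $|H-\delta|\le1.6q$ if $q\le0.1$. Hence $e^{-2q}\delta\le H\le e^{2q}\delta$
for all $q$.

It remains to arrange 2). Put $d=\frac1{10}e^{-3q/2}$ and
$\gamma=(1-\mu)d/4\ge\kappa$. By (\ref{depth}), $y=v(\tilde p)$ satisfies
$|y|\le1-d+o(1)$. Let $z=(1-\mu)(1+d/2)y$. Then $|z|+\mu\le1-2\gamma+o(1)$, so
$z+\mu B_1\subset v(\Omega)$. In the chart $x\mapsto v^{-1}(z+\mu x)$ on $B_1$,
the metric $\mu^{-2}\bar g$ has matrix $H(z+\mu x)$. It therefore satisfies 1)
and 3) with constant $2q$. The point over $p$ is $x_0=(y-z)/\mu$, and
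\[
|x_0|\le(1-2\gamma)|y|\le1-d-\gamma+o(1).
\]
Its distance to $\p B_1$ is at least $(1-o(1))e^{-q/2}(d+\gamma-o(1))$, which
exceeds $e^{-q/2}d=\frac1{10}e^{-2q}$. \qed

\begin{lem}\label{mean}
Let $b_1,\dots,b_N$ be metrics, and let $t_1,\dots,t_N>0$ satisfy
$t_{j+1}\le t_j/2$. Suppose that on $\Omega$, in an $r$-chart,

\smallskip\noindent
{\rm(a)} if $t_j\le r$, then $b_j$ satisfies the bounds (\ref{fine}) with
$t=t_j$;\\
{\rm(b)} if $t_j>r$, then $b_j=u_j^*\delta+h_j$, where
\[
|u_j^*\delta-\delta|\le\eta,\qquad|D^2u_j|^2\le\eta q,\qquad
\|h_j\|\le(1.3+\beta_j)q,\qquad\sum_{t_j>r}\beta_j\le C .
\]
If $N$ is large, depending only on $\alpha$ and the constants $C$ in {\rm(a)}
and {\rm(b)}, then $\frac1N\sum b_j$ has a decomposition (\ref{dec}) with $1.4$
in place of $1.5$.
\end{lem}

\Pf For $t_j\le r$ put $u_j=\mathrm{id}$ and $h_j=b_j-\delta$. Take
\[
U=N^{-1/2}(u_1,\dots,u_N),\qquad h=\frac1N\sum h_j .
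\]
The bounds on $U$ are immediate. Let $x,y\in\Omega$, $\ell=|x-y|$ and
$\rho_j=t_j/r$. For $\rho_j\le1$, use the first bound in (\ref{fine}) if
$\rho_j\le\ell$, and the second otherwise. This gives
\[
|h_j(x)-h_j(y)|\le
\Big(1+\eta+C\min\big\{(\rho_j/\ell)^\alpha,(\ell/\rho_j)^{1-\alpha}\big\}\Big)
q\,\ell^\alpha .
\]
The minima form two geometric series, so their sum is bounded. Together with
(b), this yields $[h]_\alpha\le(1.3+C/N)q$. If $q\le0.1$, then
$|h_j|\le(1.1+C\rho_j^\alpha)q$ for $\rho_j\le1$, and so also
$|h|\le(1.3+C/N)q$. \qed

\section{Proof of Theorem \ref{main}}

For $K>0$ we construct a metric $\bar g$ with $|\bar g-g|\le\eta$ which
satisfies (\ref{all}), and take $g_\epsilon=\mu^{-2}\bar g$. Then (\ref{t1}) and
(\ref{t3}) hold, and only (\ref{t2}) needs checking. The constants $C$ below do
not depend on $N$ or on the $t_j$. We therefore fix $N$ by Lemma \ref{mean},
and then take $t_1$ small.

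\medskip\noindent{\bf Case 1: $K=\infty$.}
Choose $t_{j+1}\le t_j/2$ so that the numbers $K_j=\omega(t_j)/t_j^2$ satisfy
$K_{j+1}\ge2K_j$. Put $b_j=g_{t_j}$. Condition (a) is (\ref{fine}).

To check (b), let $t_j>r$. Then $K_jr^2\le\omega(r)\le q\le Q(t_1)$. By
(\ref{c1}) with $s=r$, there is a chart $\Phi$ at $\varphi(0)$ in which
$b_j-\delta$ has $C^1$ norm at most $CK_jr^2$. Let $u_j$ be the transition map
from $\varphi$ to $\Phi$, and let $h_j=u_j^*(\Phi^*b_j-\delta)$. By (\ref{chr})
and (\ref{coarse}),
\[
|u_j^*\delta-\delta|\le CQ(t_1),\qquad|D^2u_j|^2\le CQ(t_1)q,\qquad
\|h_j\|\le CK_jr^2 .
\]
Since $\sum_{t_j>r}K_jr^2\le2q$, condition (b) holds. So Lemma \ref{mean}
applies to $\hat g=\frac1N\sum b_j$ on every scale, and
$|\hat g-g|\le\eta/2$.

In a $1$-chart, $\p b_j$ and $\Rm(b_j)$ are bounded on $\Omega$ in terms of
$t_N$. By (\ref{lin}), $|\Rm(\hat g)|\le\Lambda=\Lambda(n,\alpha,\epsilon,Q)$.
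We let $\bar g=\hat g(\tau)$ be its Ricci flow at a small time $\tau$.

Whatever $\tau$ is, the curvature of $g_\epsilon$ is at most $C\Lambda$. By
(\ref{c1}), its norm on a small scale $r$ is at most $C\Lambda r^2$. As
$K=\infty$, this proves (\ref{t2}) for $r\le r_*$, where $r_*>0$ is independent
of $\tau$. For $r\ge r_*$, (\ref{close}) and (\ref{g0}) show that
$\hat g(\tau)\to\hat g$ in $C^1(\Omega)$ as $\tau\to0$, at a rate which is
uniform over $r$-charts and over ${\cal M}(n,\alpha,Q)$. Fix $\tau$ so that
$\|\bar g-\hat g\|\le Q(r_*)/10$ in these charts and $|\bar g-g|\le\eta$. Lemma
\ref{crit} then gives (\ref{t2}) for $r\ge r_*$, and Theorem \ref{shi} gives
(\ref{all}).

\medskip\noindent{\bf Case 2: $0<K<\infty$.}
Now $\omega(s)\le Ks^2$ and $r^2\le Cq$. By (\ref{g0}), $|\p g_t|\le Cq$ for all
small $t$. Since $g_t\to g$ uniformly,
\begin{equation}\label{lip}
|\p g|\le Cq\quad\mbox{on }\Omega\mbox{ in every }r\mbox{-chart}.
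\end{equation}
We shall see that $g$ itself has bounded curvature, and we measure it in a norm
adapted to (\ref{t2}).

For an algebraic curvature tensor $R$, let $P_R$ be the quadratic term in the
expansion of a metric with curvature $R$ in normal coordinates. It is linear in
$R$. Define
\[
\nu(R)=\inf_X\|P_R+L_X\delta\|,
\]
where $X$ runs over smooth vector fields on $\Omega$ and the norm is taken on
$\Omega$. This is an $O(n)$-invariant seminorm. Since
${\cal L}(P_R+L_X\delta)=R$, integration against a bump function in $B_{1/2}$
shows that $|R|\le C(n)\nu(R)$. So $\nu$ is a norm. We claim that
\begin{equation}\label{nu}
\nu(\Rm(g))\le(1+\eta)K\quad\mbox{on }M .
\end{equation}
Fix $p$, and take $r$-charts for $p$ with $r\to0$ and $q/r^2\to K$. In normal
coordinates at $\varphi(0)$, with $r$ as unit of length,
$g=\delta+r^2P_R+O(r^3)$ in $C^1$, where $R$ is the curvature at $\varphi(0)$.
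Choose the frame so that the transition map $u$ from $\varphi$ to these
coordinates has $Du(0)$ symmetric and positive. By (\ref{chr}) and (\ref{lip}),
$u=\mathrm{id}+r^2X$ with $X$ bounded in $C^2(\Omega)$. So in the $r$-chart,
\[
g-\delta=r^2(P_R+L_X\delta)+O(r^3)\quad\mbox{in }C^1(\Omega).
\]
The left side has norm at most $e^{(1+\eta)q}-1$. Dividing by $r^2$ and using
$\varphi(0)\to p$, we get (\ref{nu}).

Thus Theorem \ref{shi} provides a Ricci flow $g(\tau)$ starting at $g$. We follow
Hamilton's argument for convex sets of curvature tensors \cite{h}. In evolving
orthonormal frames, $(\p_\tau-\Delta)\Rm=\Rm*\Rm$. Mollify $\nu$ to a smooth,
convex, $O(n)$-invariant function $F$ with $|DF|\le C$. By convexity,
$(\p_\tau-\Delta)F(\Rm)\le C$. The maximum principle holds for bounded
subsolutions on complete flows of bounded curvature \cite[Chapter 12]{ch}.
Letting $F\to\nu$, we obtain
\[
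\nu(\Rm(g(\tau)))\le(1+\eta)K+C\tau\le1.1K\qquad\mbox{for }\tau\le t_1^2 .
\]

Put $t_j=2^{1-j}t_1$, $b_j=g(t_j^2)$ and $\bar g=\frac1N\sum b_j$. Integrating
Shi's estimates over $[t_N^2,t_1^2]$ bounds all covariant derivatives of the
$b_j$ with respect to $b_1$. Hence $\bar g$ satisfies (\ref{all}). By
(\ref{close}) and (\ref{lip}), on $\Omega$ in an $r$-chart,
\begin{equation}\label{bj}
|b_j-g|\le Ct_j^2,\qquad|\p b_j|\le Cq+Crt_j .
\end{equation}
This gives (a), and also $|\bar g-g|\le\eta$.

To check (b), let $t_j>r$, and let $o(1)$ refer to $t_1\to0$. By
(\ref{normal}), in normal coordinates for $b_j$ at $\varphi(0)$,
\[
b_j=\delta+r^2P_R+O(r^3/t_j)\quad\mbox{in }C^1,\qquad\nu(R)\le1.1K .
\]
Choose the frame as before. By (\ref{chr}) and (\ref{bj}), the transition map
satisfies $u-\mathrm{id}=o(1)$ in $C^2(\Omega)$ and $|D^2u|^2=o(1)q$. The set
$\{\nu\le1.1K\}$ is compact, so there is a vector field $X$ with
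$\|P_R+L_X\delta\|\le1.2K$ and $\|X\|_{C^2}\le C$. Put $u_j=u-r^2X$. In the
$r$-chart,
\[
h_j:=b_j-u_j^*\delta=r^2(P_R+L_X\delta)+o(1)r^2+O(r^3/t_j)
\quad\mbox{in }C^1(\Omega).
\]
Since $Kr^2\le(1+o(1))q$, condition (b) holds with $\beta_j=Cr/t_j$. Lemmas
\ref{mean} and \ref{crit} now give (\ref{t2}).

\medskip\noindent{\bf Case 3: $K=0$.}
Apply (\ref{nu}) with $Q(r)+\lambda r^2$ in place of $Q(r)$. It gives
$|\Rm(g)|\le C(n)\lambda$ for every $\lambda>0$, so $g$ is flat. Its exponential
maps show that all its weak norms vanish, and we take $g_\epsilon=g$. \qed

\Rk 2. Suppose that only one scale $r$, with $Q(r)>0$, is prescribed. Rescale
it to $1$, and run Case 1 for that scale with $\omega(t)=qt^\alpha$. Lemma
\ref{best} is then (\ref{charts}), and (b) is vacuous. We obtain
(\ref{t1})--(\ref{t3}) on that scale, with $\widetilde Q$ depending only on
$n,k,\epsilon,\alpha$ and the number $Q(r)$.

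\Rk 3. No matrix norm is named in condition 3) of \cite{pwy}. The choice plays
no role for (\ref{t1}) and (\ref{t3}), in Cases 1 and 3, or in Remark 2. The
constant $2$ in Case 2 uses the orthogonal invariance of the operator norm.

\Rk 4. By Lemma \ref{harm}, the proof of (\ref{t1}) and (\ref{t3}) in \S 3 needs
only a weak $C^{0,\alpha}$ bound on one scale, without harmonicity. By Morrey's
inequality, this covers weak $L^{1,p}$ bounds with $p>n$. So the first and third
estimates of the companion result \cite[Theorem 1.2]{pwy} follow as well, for
all complete manifolds. We do not treat its second estimate, the $L^{1,p}$
analogue of (\ref{t2}).

\begin{thebibliography}{99}
\bibitem{a} U. Abresch, {\em \"Uber das Gl\"atten Riemannscher Metriken},
Habilitationsschrift, Bonn, 1988.
\bibitem{bmr} J. Bemelmans, Min-Oo and E. Ruh, Smoothing Riemannian metrics,
{\em Math. Z.} 188 (1984), 69--74.
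\bibitem{cg} J. Cheeger and M. Gromov, On the characteristic numbers of complete
manifolds of bounded curvature and finite volume, in {\em Differential Geometry
and Complex Analysis}, Springer, 1985, 115--154.
\bibitem{cgt} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed,
kernel estimates for functions of the Laplace operator, and the geometry of
complete Riemannian manifolds, {\em J. Differential Geom.} 17 (1982), 15--53.
\bibitem{ch} B. Chow et al., {\em The Ricci Flow: Techniques and Applications,
Part II}, Amer. Math. Soc., 2008.
\bibitem{gt} D. Gilbarg and N. Trudinger, {\em Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{gw} M. Gwozdz, Bi-Lipschitz smoothing under Ricci and injectivity
bounds, arXiv:2602.04569.
\bibitem{h} R. Hamilton, Four-manifolds with positive curvature operator,
{\em J. Differential Geom.} 24 (1986), 153--179.
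\bibitem{hz} S. Honda and R. Zhang, Regularity and structure of spaces with
synthetic Ricci bounds and positive injectivity radius, arXiv:2608.16021.
\bibitem{j} F. John, Rotation and strain, {\em Comm. Pure Appl. Math.} 14
(1961), 391--413.
\bibitem{lk} D. Luckhardt and J.-B. Korda\ss, Curvature bounds for regularized
Riemannian metrics, arXiv:2001.05073.
\bibitem{pwy} P. Petersen, G. Wei and R. Ye, Controlled geometry via smoothing,
arXiv:dg-ga/9508012; {\em Comment. Math. Helv.} 74 (1999), 345--363.
\bibitem{s} W.-X. Shi, Deforming the metric on complete Riemannian manifolds,
{\em J. Differential Geom.} 30 (1989), 223--301.
\bibitem{sx} C. Si and S. Xu, Gromov--Hausdorff limit of orthonormal frame
bundles of non-collapsed manifolds with bounded Ricci curvature,
arXiv:2604.26399.
\bibitem{t} M. Taylor, Existence and regularity of isometries, {\em Trans. Amer.
Math. Soc.} 358 (2006), 2415--2423.
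\end{thebibliography}

\end{document}
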